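# Rationality of Fano varieties of large Fano index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an $n$-dimensional $\varepsilon$-lc Fano variety is rational once its Fano index exceeds $C_n\,\varepsilon^{-(3\cdot 2^{n-2}-1)}$. Indices of order $\varepsilon^{-(2^n-1)}$ occur.

## 1. Introduction

We work over $\mathbb C$. A *Fano variety* is a klt projective variety $X$ with $-K_X$ ample. It is *$\varepsilon$-lc* if all its log discrepancies are at least $\varepsilon$. Its *Fano index* $\mathrm q_{\mathbb Q}(X)$ is the largest integer $q$ such that $-K_X\sim_{\mathbb Q}qA$ for a Weil divisor $A$. Fano varieties of large index are expected to be rational. The model result is due to Prokhorov.

**1.1. Theorem** ([P1]). *A terminal $\mathbb Q$-factorial Fano threefold of Picard number one with $\mathrm q_{\mathbb Q}\ge 8$ is rational.*

The largest index in this class is $19$, and index $7$ does not imply rationality [O]. Smaller indices are treated in [P2], [P3]. These papers use lists of numerical types and Sarkisov links, which ties them to terminal threefolds. We prove a statement of the same kind in every dimension, for all klt singularities and all Picard numbers.

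**1.2. Theorem.** *For every $n\ge3$ there is a constant $C_n$ with the following property. Put $\kappa=3\cdot2^{n-2}-1$. Let $0<\varepsilon\le1$ and let $X$ be an $\varepsilon$-lc Fano variety of dimension $n$.*

1. *If $\mathrm q_{\mathbb Q}(X)>C_n\varepsilon^{-\kappa}$, then $X$ is rational.*
2. *If $\mathrm q_{\mathbb Q}(X)>C_n\varepsilon^{-n}$, then $X$ is birational to a Mori fiber space over a base of positive dimension.*
3. *If the global log canonical threshold satisfies $\alpha(X)<\varepsilon^{\kappa}/C_n$, then $X$ is rational.*

There are $\varepsilon$-lc Fano varieties of index at least $\varepsilon^{-(2^n-1)}$, so rationality is already forced at about the power $3/4$ of this value. The threshold in (1) must depend on $\varepsilon$, and its exponent must grow like $2^n$ (Section 7). We do not know the optimal exponent. The constant $C_n$ is not explicit, so Theorem 1.2 does not recover the number $8$ in Theorem 1.1.

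For large indices of canonical Fano varieties see [W], [JL]. Bie, Du and Yu [BDY] bound the volumes of all $\varepsilon$-lc Fano varieties with the optimal exponent, and bound log canonical thresholds below by $c_n\varepsilon^{2^n-1}$. The toric case is due to Ambro [A3]. Part (3) lowers this exponent for nonrational varieties.

We decompose the cone over $X$ into a tower of Mori fiber spaces and follow log discrepancies down the tower. A bounded fiber of dimension $r$ turns a lower bound $\delta$ into $c\delta^{r+1}$. For toric fibrations this exponent was found by Alexeev and Borisov [AB]; see also [C]. Our reduction to the geometry of numbers, through complements and toroidalization, follows the strategy of Birkar [B3]. Two further points give the theorem. A cyclic group acting on the fiber improves the bound by its order, and this is how the index is detected. Two consecutive one-dimensional steps give $c\delta^3$ rather than $c\delta^4$ if the first has no section, and this is how nonrationality is detected.

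## 2. Preliminaries

### 2.1. Notation

All function fields are finitely generated over $\mathbb C$, of transcendence degree at most $n+2$. "Bounded" quantities and positive constants $c,C$ depend only on $n$ and on a number $\eta>0$, which is fixed in terms of $n$ in 5.2. We use the MMP as in [BCHM]. Being of Fano type is preserved by its steps, by contractions, and by extracting divisors of log discrepancy at most $1$ (see [PS]).

### 2.2. Valuations and forms

A *valuation* is $b\operatorname{ord}_E$, where $b\in\mathbb Q_{\ge0}$ and $E$ is a prime divisor on some model. It is *integral* on a subfield if it takes integer values there. We write $a_Y$ for the log discrepancy function of $Y$, extended homogeneously.

A *form of weight $N$* on $K$ is a nonzero rational $N$-canonical form $\theta$ of $K/\mathbb C$. We freely replace it by a power. On a normal model $Y$ it has a *boundary* $B_\theta=-\frac1N\operatorname{div}\theta$, and every divisor $\mathbb Q$-linearly equivalent to $-K_Y$ arises in this way. The log discrepancy function $a_\theta$ of $(Y,B_\theta)$ is independent of $Y$ and is unchanged by finite field extensions. We call $\theta$ *klt* if $a_\theta>0$ on all nontrivial valuations. Multiplying the conjugates of $\theta$ under a finite group gives an invariant form and averages $a_\theta$.

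Let $\theta$ be klt and let $k$ be algebraically closed in $K$. For a nontrivial valuation $v$ of $k$ put
$$\operatorname{lct}_\theta(v)=\min\{a_\theta(w)\mid w|_k=v\}.$$
The minimum is attained on a log resolution. A valuation attaining it is a *minimizer* over $v$.

Let $x=(x_1,\dots,x_r)$ be a transcendence basis of an extension $K/k$. A valuation $w$ is *monomial in $x$* if $w(\sum c_Ix^I)=\min w(c_Ix^I)$ for all $c_I\in k$. Fix a form $\omega_0$ of weight one on $k$ and put
$$\omega_x=\omega_0\wedge d\log x_1\wedge\dots\wedge d\log x_r,\qquad h_x(w)=a_{\omega_x}(w)-a_{\omega_0}(w|_k).$$
Then $h_x(w)\ge0$, with equality exactly when $w$ is monomial in $x$. This is the description of the lc places of a simple normal crossing pair.

### 2.3. Results used

**(a)** [B2, Theorem 1.1]. The $\eta$-lc Fano varieties $F$ of given dimension are bounded. In particular, over any of our fields, a bounded multiple of $-K_F$ is very ample of bounded degree.

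**(b)** [B1, Theorem 1.8]. Let $Y\to S$ be of Fano type with $\dim S>0$. Let $(Y,B)$ be lc with coefficients in $\{1-1/m\}\cup\{1\}$, and let $-(K_Y+B)$ be nef over $S$. Over a neighborhood of any point of $S$ there is an lc boundary $B^+\ge B$ with $N(K_Y+B^+)\sim0$, where $N$ depends only on $\dim Y$. For $\mathbb Q$-factorial $Y$, nefness can be replaced by the existence of an lc boundary $\Delta\ge B$ with $K_Y+\Delta\sim_{\mathbb Q}0$ over $S$: run the $-(K_Y+B)$-MMP and pull the complement back.

**(c)** [ADK, Theorem 1.1]. A dominant morphism of varieties becomes a toroidal morphism of smooth strict toroidal embeddings after projective birational modifications. The interior of the new source can be taken to embed in a prescribed dense open subset of the old one.

**2.4. Lemma.** *Let $\theta$ be a klt form on $K$ and let $k$ be algebraically closed in $K$. Assume that $B_\theta\ge0$ on some normal projective model of $K$ over $k$. Then there is a form $\theta'$ on $k$ with*
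$$\tfrac12\operatorname{lct}_\theta\le a_{\theta'}\le\operatorname{lct}_\theta .$$
*It can be chosen invariant under any finite group preserving $k$ and $\theta$. If $Y\to S$ is a contraction of models and $B_\theta\ge0$ on $Y$, then $B_{\theta'}\ge0$ on $S$.*

*Proof.* We apply the canonical bundle formula [A1, Theorem 0.2], [A2, Theorem 3.3]. On a sufficiently high smooth projective model $S'$ of $k$, the function $\operatorname{lct}_\theta$ is the log discrepancy of a sub-klt pair $(S',B')$, and $M=-(K_{S'}+B')$ is the pullback of a nef and big divisor, up to $\mathbb Q$-linear equivalence. By Kodaira's lemma there is an effective $D\sim_{\mathbb Q}M$ with $(S',B'+2D)$ sub-klt. Take $\theta'$ with boundary $B'+D$ and average it. For the last claim, every prime divisor $P\subset S$ is dominated by a divisor of $Y$, so $\operatorname{lct}_\theta(\operatorname{ord}_P)\le1$. ∎

## 3. Fibrations with bounded fibers

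**3.1. Definition.** Let $\Gamma$ be a finite cyclic group of automorphisms of $K/k$, and let $\theta$ be a $\Gamma$-invariant klt form. For a nontrivial integral valuation $v$ of $k$ and $\delta>0$, consider the condition

$(*)$ $\quad a_\theta(w)\ge\delta$ for every nontrivial $w$ that is integral on $K^\Gamma$ and satisfies $w|_k\in\mathbb Z_{\ge0}v$.

We say that $(K/k,\Gamma,\theta)$ *has exponent $e$* if $(*)$ always implies $\operatorname{lct}_\theta(v)\ge c\,|\Gamma|\,\delta^e$.

**3.2. Lemma.** *Let $x_1,\dots,x_r$ be a transcendence basis of $K/k$ consisting of $\Gamma$-eigenfunctions, and write $\theta=g\,\omega_x^N$. Assume that $[K:k(x)]\le H$, and that the minimal polynomial of $g$ over $k(x)$, cleared of denominators, has degree at most $HN$ in each $x_i$. If $(*)$ holds, then every $w$ over $v$ that is monomial in $x$ satisfies*
$$a_\theta(w)\ge c(H,r)\,|\Gamma|\,\delta^{r+1}.$$

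*Proof.* The group $\Gamma$ acts on $k(x)$ through a quotient of order $d\ge|\Gamma|/H$. Let $\Lambda\supset\mathbb Z^r$ be dual to the lattice of exponents of invariant monomials. It has covolume $1/d$. For $t>0$, Minkowski's theorem gives a nonzero $(m,p)\in\mathbb Z\times\Lambda$ with
$$0\le m\le t^{-r}/d,\qquad |p_i-m\,w(x_i)|\le t .$$
Let $w_1$ be the monomial valuation of $k(x)$ over $mv$ with $w_1(x_i)=p_i$. It is nontrivial, and it is integral on $k(x)^\Gamma$.

On each nonzero coefficient of the minimal polynomial of $g$, the valuations $w_1$ and $mw$ differ by at most $rHNt$. So corresponding slopes of the two Newton polygons differ by at most $2rHNt$. Hence $w_1$ has an extension $w_2$ to $K$ with $|w_2(g)-mw(g)|\le2rHNt$. Since $w$ and $w_2$ are monomial in $x$,
$$a_\theta(w_2)\le m\,a_\theta(w)+2rHt .$$
As $[K^\Gamma:k(x)^\Gamma]\le H$, the valuation $H!\,w_2$ is integral on $K^\Gamma$, and $(*)$ applies to it. For $t=\delta/(4rH\cdot H!)$ we get $m\,a_\theta(w)\ge\delta/(2H!)$. The bound on $m$ finishes the proof. ∎

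**3.3. Proposition.** *Let $F$ be an $\eta$-lc Fano variety of dimension $r$ over $k$. Let $\Gamma\subset\operatorname{Aut}F$ be finite cyclic, and let $\theta$ be an invariant klt form with $B_\theta\ge0$ on $F$. For every nontrivial valuation $v$ of $k$ there are a subgroup $\Gamma_0\subset\Gamma$ of bounded index and $\Gamma_0$-eigenfunctions $x_1,\dots,x_r$ such that*

- *each $x_i$ is a ratio of sections of $-mK_F$, with $m$ bounded;*
- *some minimizer over $v$ is monomial in $x$.*

*Proof.* We may assume that $v=\operatorname{ord}_P$, where $P=\operatorname{div}t$ is a smooth prime divisor on a smooth affine model $S$ of $k$. We shrink $S$ around the generic point of $P$ without comment.

*Step 1: a bounded complement.* Multiply $\theta$ by a power of $t$ so that the minimum of $a_\theta$ over $v$ is $0$. The minimizers do not change. On $\Phi=F/\Gamma$ the boundary is klt and big, and it is at least the branch divisor $R$, taken with its standard coefficients.

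Let $W\to S$ be a projective model whose generic fiber dominates $\Phi$, and on which the boundary, the exceptional divisors and the fiber over $P$ have simple normal crossings. Form $\Delta$ from $B_\theta$ by raising the coefficients of the horizontal exceptional divisors to a number slightly less than $1$, and those of the components over $P$ to $1$. Then $K_W+\Delta\sim_{\mathbb Q}G:=\Delta-B_\theta\ge0$. The support of $G$ consists of the horizontal exceptional divisors and of the components over $P$ that are not minimizers.

After subtracting a small multiple of the fiber, $\Delta$ is klt and big over $S$. So the $(K_W+\Delta)$-MMP over $S$ ends with a model $W'$ on which $G$ is semiample, and it contracts only components of $G$. On the generic fiber $G$ has Iitaka dimension $0$, so on $W'$ it is vertical. Being nef over $S$, it is then a multiple of the fiber. It misses a component, so it is zero.

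Thus $W'$ is of Fano type over $S$, its horizontal divisors are those of $\Phi$, and its components over $P$ are minimizers. Apply 2.3(b) to the sum of $R$ and the reduced fiber, and pull back to $F$. We obtain a $\Gamma$-invariant form $\theta^+$ of bounded weight $N$ and a minimizer $w$ of $\theta$ such that
$$B_{\theta^+}\ge0\ \text{ on }F,\qquad a_{\theta^+}\ge0\ \text{ over }\mathbb Q_{\ge0}v,\qquad a_{\theta^+}(w)=0 .$$

*Step 2: bounded coordinates.* We claim that every $w'$ over $v$ with $a_{\theta^+}(w')=0$ is monomial in one of finitely many tuples of functions of bounded degree on $F$.

By 2.3(a), the pair $(F,\operatorname{Supp}B_{\theta^+})$ is the fiber, at a $k$-point, of a fixed projective family over a $\mathbb C$-scheme $T$ of finite type. By Noetherian induction it suffices to treat the $k$-points of a dense open subset of an integral $T$. By 2.3(c), the family is birational to a toroidal morphism $\mathcal F\to\overline T$ of smooth projective varieties. We choose the interior of $\mathcal F$ inside the smooth locus of the family and away from the boundary.

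Cover $\mathcal F$ by finitely many open sets on each of which the sheaf of relative logarithmic $r$-forms is generated by some $d\log x_1\wedge\dots\wedge d\log x_r$. After shrinking $T$, the $x_i$ restrict to functions of bounded degree on the fibers.

Our $k$-point extends to a morphism $S\to\overline T$ sending $S\setminus P$ into the interior. Let $\mathcal Y\to S$ be the fine saturated base change of $\mathcal F$, for the log structure defined by $P$. It is proper and log smooth over $S$, hence normal and toroidal [K]. If $D$ is its boundary, then the forms $\omega_x$ locally generate $K_{\mathcal Y}+D$, where $\omega_0$ is a generator of $K_S+P$.

Near the center of $w'$ write $\theta^+=g^+\omega_x^N$. The function $g^+$ is invertible outside $D$. Along the components of $D$ we have $a_{\omega_x}=0\le a_{\theta^+}$. So $g^+$ is regular, and
$$0\le h_x(w')=a_{\omega_x}(w')\le a_{\theta^+}(w')=0 .$$
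This proves the claim.

*Step 3: eigenfunctions.* Take a bounded $m$ such that $-mK_F$ is very ample and the functions of Step 2 are ratios of its sections. Choose a $\Gamma$-eigenbasis $s_0,s_1,\dots$ of these sections. The group of diagonal projective transformations preserving $F$ and $B_{\theta^+}$ is cut out by characters of bounded size, so it has boundedly many components. Let $\mathbb T$ be its identity component and put $\Gamma_0=\Gamma\cap\mathbb T$.

The group $\mathbb T(\mathbb C)$ multiplies $\theta^+$ by complex constants. By Step 2 the orbit of $w$ under it is countable. Hence distinct characters of $\mathbb T$ remain distinct on the stabilizer of $w$. It follows that $w(f)=\min w(f_\chi)$ for every $f$ in the $k$-span $U$ of the $s_i/s_0$, where $f=\sum f_\chi$ is the weight decomposition.

So in the graded ring of $w$, the initial form of each element of $U$ is a sum of initial forms of eigenfunctions in $U$. By Step 2, the initial forms of elements of $U$ generate an algebra of transcendence degree $r$ over the graded ring of $v$. Therefore some $r$ eigenfunctions in $U$ have algebraically independent initial forms. This means that $w$ is monomial in them. ∎

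**3.4. Corollary.** *In the situation of Proposition 3.3, the triple $(k(F)/k,\Gamma,\theta)$ has exponent $r+1$.*

*Proof.* Write $\theta=g\,\omega_x^N$, so that $\frac1N\operatorname{div}g=B_{\omega_x}-B_\theta$. The form $\omega_x$ has at most simple poles, along the zeros and poles of the $x_i$. Hence the divisor of zeros of $g$ has degree at most $CN$.

The degree in $x_i$ of the minimal polynomial of $g$ is at most the number of isolated points where $g$ and the other $x_j$ take given general values. By Bézout's theorem this is at most $CN$, and $[k(F):k(x)]$ is bounded. Apply Lemma 3.2 to $\Gamma_0$. ∎

## 4. Conic bundles

**4.1. Proposition.** *Let $\Sigma$ be a surface of Fano type over $k$ and let $\Gamma\subset\operatorname{Aut}\Sigma$ be finite cyclic. Let $\Sigma\to Q$ be an equivariant fibration in conics with no invariant section. Let $\theta$ be an invariant klt form with $B_\theta\ge0$ on $\Sigma$. Then $(k(\Sigma)/k,\Gamma,\theta)$ has exponent $3$.*

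These surfaces are unbounded, since the number of degenerate fibers is arbitrary.

*Proof.* Take the minimal resolution and run the $\Gamma$-MMP over $Q$. So we may assume that $\Sigma$ is a smooth conic bundle of invariant Picard number $2$. Let $\Sigma\to F$ be its anticanonical model. The pullback of $K_F$ is $K_\Sigma+bE$, where $E$ is empty or is the $\Gamma$-orbit of a horizontal prime divisor. Since $bE$ is the negative part of $-K_\Sigma$, we have $0\le bE\le B_\theta$. If $E$ is empty or $b\le2/3$, then $F$ is $\frac13$-lc and Corollary 3.4 applies.

Assume that $b>2/3$. Then $E$ has degree less than $3$ over $Q$, so it is a bisection. Let $1-\beta$ be its coefficient in $B_\theta$, so that $0<\beta<1/3$. Geometrically, $E$ is a smooth rational curve or two such curves with at most one common point. Thus $E\to Q$ is étale outside at most two geometric points.

Let $\tilde E$ be the normalization of a component of $E$, and replace $\Gamma$ by the stabilizer of this component. Put
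$$K'=k(\Sigma)\otimes_{k(Q)}k(\tilde E)=k(\tilde E)(\zeta),$$
where $E$ pulls back to $\{\zeta=0\}+\{\zeta=\infty\}$. The group $\Gamma$ acts on $K'$ and fixes both points.

*Step 1: every nontrivial valuation of $k(\tilde E)$ has a minimizer that is monomial in $\zeta$.* We have $\theta=\zeta^{\beta N}\varphi(\zeta)^{-1}\omega_\zeta^N$ for a polynomial $\varphi$ of degree $2\beta N$. Given $w$, let $w^\circ$ be the monomial valuation with the same restriction to $k(\tilde E)$ and the same value on $\zeta$. Extend the base field to split $\varphi$. For a root $\rho$, the inequalities $h_{\zeta-\rho}(w)\ge0$ and $h_{(\zeta-\rho)/\zeta}(w)\ge0$ give
$$w(\zeta-\rho)\le w^\circ(\zeta-\rho)+h_\zeta(w).$$
Hence $a_\theta(w)-a_\theta(w^\circ)\ge(1-2\beta)h_\zeta(w)\ge0$.

*Step 2: a ruled model.* For a closed point $p\in\tilde E$, let $w_{p,y}$ be the monomial valuation over $\operatorname{ord}_p$ with $w_{p,y}(\zeta)=y$. The function $y\mapsto a_\theta(w_{p,y})$ is convex, with slopes running from $-\beta$ to $\beta$. For almost all $p$ it equals $1+\beta|y|$.

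Let $w_p$ correspond to the smallest integer at which its restriction to $\mathbb Z$ is minimal. This choice is $\Gamma$-equivariant. The $w_p$ are the fibers of a $\mathbb P^1$-bundle $R\to\tilde E$ with a $\Gamma$-action and disjoint sections $E_0,E_\infty$.

Suppose that $E\to Q$ is étale over the image of $p$. Then the two sections of $\Sigma\times_Q\tilde E$ are disjoint over $p$, and each component of a degenerate fiber meets one of them. Contracting one component if necessary, we see that a component of the fiber is some $w_{p,y}$ with $y\in\mathbb Z$. So $a_\theta(w_p)\le1$.

At the boundedly many other points, $\operatorname{lct}_\theta(\operatorname{ord}_p)\le2$ because $B_\theta\ge0$ on $\Sigma$. By Step 1 and the bound on slopes, $a_\theta(w_p)\le3$ there. Therefore on $R$
$$B_\theta=(1-\beta)(E_0+E_\infty)+B'-B'',$$
where $B'\ge0$ contains neither section, and $B''\ge0$ is vertical of bounded degree. We may assume that $E_\infty^2=-E_0^2=\nu\ge0$. Intersecting $K_R+B_\theta\equiv0$ with $E_0$ gives
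$$\beta\nu\le2+B''\cdot E_0\le C. \tag{4.2}$$
Since $\tilde E$ has genus $0$, there are nonzero functions whose divisor is at least $E_0-E_\infty$. Replace $\zeta$ by a $\Gamma$-eigenfunction among them. Its level curves lie in members of the nef system $|E_\infty|$.

*Step 3.* Lemma 2.4 gives an invariant klt form $\theta'$ with effective boundary on the conic $Q$. Given $v$, Proposition 3.3 gives a minimizer $v_1$ of $\theta'$ over $v$ that is monomial in a function $z$ of bounded degree. After passing to a subgroup of bounded index, $z$ is a $\Gamma$-eigenfunction. By Step 1 there is a valuation $w$ of $K'$ over $v_1$, monomial in $(z,\zeta)$, with
$$a_\theta(w)=\operatorname{lct}_\theta(v_1)\le2a_{\theta'}(v_1)\le2\operatorname{lct}_\theta(v).$$

Write $\theta=g\,\omega_{(z,\zeta)}^N$. On $R$, the divisor of zeros of $g$ is at most $N\beta(E_0+E_\infty)$ plus a vertical divisor of degree at most $CN$. By (4.2), it has degree at most $CN$ on the general level curves of both $z$ and $\zeta$. Also $[K':k(z,\zeta)]$ is bounded. Now apply Lemma 3.2 to $K'/k$ with $r=2$. ∎

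## 5. A tower of Mori fiber spaces

### 5.1. The cone

Let $X$ be as in Theorem 1.2, with $-K_X\sim_{\mathbb Q}qA$. We may assume that $\varepsilon$ is rational. Let $V$ be the projective closure of the cone $\operatorname{Spec}\bigoplus_{m\ge0}H^0(X,mA)\tau^m$, and let $E$ be its ample divisor at infinity. The group $\mathbb G_m$ acts on $K=\mathbb C(V)=\mathbb C(X)(\tau)$. Put $\xi^+=\operatorname{ord}_\tau$ and $\xi^-=\operatorname{ord}_E$.

For a valuation $w$ of $K$ with restriction $v$ to $\mathbb C(X)$, put $\lambda=\lambda(w)=w(\tau)-v(A)$ and $\lambda_\pm=\max(\pm\lambda,0)$. Then $w(E)=\lambda_-$.

Take a form on $X$ with boundary $qA$ and multiply it by the corresponding power of $\tau^q\,d\log\tau$. The result has log discrepancy function $a_X(v)+h_\tau(w)+q\lambda$. Because $A$ is integral, this equals $1$ on every prime divisor of $V$ except $E$, where it equals $-q$. Hence $-K_V\sim_{\mathbb Q}(q+1)E$ and
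$$a_V(w)=a_X(v)+h_\tau(w)+q\lambda_++\lambda_- . \tag{5.1.1}$$
In particular, $V$ is a Fano variety. Moreover:

(5.1.2) *If $w$ is integral on $K^{\boldsymbol\mu_M}=\mathbb C(X)(\tau^M)$ and is not a multiple of $\xi^\pm$, then $a_V(w)\ge\varepsilon$.*

Indeed, either $v$ is nontrivial and integral, or $w$ comes from a closed point of $\mathbb G_m$ over $\mathbb C(X)$ and $h_\tau(w)\ge1$.

### 5.2. Set-up

Let $c_0$ be the constant of Corollary 3.4 for smooth conics, which depends only on $n$. Fix $\eta=\min(1/3,c_0/8)$.

Put $Y_0=V$. Given $Y_j$, take a $\mathbb Q$-factorial model extracting exactly the divisors with $a_{Y_j}<\eta$, and run the $K$-MMP. This gives a Mori fiber space $Y_j'\to Y_{j+1}$ with $Y'_j$ being $\eta$-lc. Let $r_j$ be its relative dimension. Continue until the base is a point. All these varieties are of Fano type. All the maps are $\mathbb G_m$-equivariant, since $\mathbb G_m$ is connected.

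Let $l$ be the last index such that $\mathbb G_m$ acts nontrivially on $Y_l$. Put
$$K_j=\mathbb C(Y_j),\qquad L_j=K_j^{\mathbb G_m},\qquad r=r_l,\qquad b=\dim Y_{l+1}.$$
Then $L_0=\mathbb C(X)$ and
$$r_0+\dots+r_{l-1}+(r-1)+b=n. \tag{5.2.1}$$
For $j\le l$ we have $K_j=L_j(\tau_j)$, where $\tau_j$ has weight $d_j$ and $\boldsymbol\mu_{d_j}$ is the kernel of the action. Put $d=d_l$.

**5.3. Lemma.** *If $r_j=r_{j+1}=1$, then there is an equivariant Fano type model $Y_j^\sharp$ of $K_j$, with a morphism to $Y'_{j+1}$, all of whose prime divisors satisfy $a_{Y_j'}\le1$.*

*Proof.* We first show that every prime divisor $P\subset Y'_{j+1}$ is dominated by a divisor with $a_{Y'_j}\le1$. This is clear if $P$ is a divisor on $Y_{j+1}$. Otherwise $a_{Y_{j+1}}(P)<\eta$.

Let $f\colon Y'_j\to Y_{j+1}$ be the contraction. Take a general sufficiently ample divisor $L$ on $Y_{j+1}$ and a general effective $B\sim_{\mathbb Q}f^*L-K_{Y'_j}$. The form $\theta$ with boundary $B-f^*L$ satisfies $a_\theta\ge\frac12a_{Y'_j}$. The form given by Lemma 2.4 has effective boundary outside $L$, so $\operatorname{lct}_\theta(\operatorname{ord}_P)<2\eta\le c_0/4$.

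By Corollary 3.4, some nontrivial integral valuation over a multiple of $\operatorname{ord}_P$ has $a_\theta<1/2$, and hence $a_{Y'_j}<1$. It is not horizontal, because the generic fiber of $f$ is smooth. This proves our assertion.

Let $Y''$ be a $\mathbb Q$-factorial terminalization of $Y'_j$. Let $H''$ be the strict transform on $Y''$ of a general very ample divisor $H$ on $Y'_{j+1}$. Every divisor of $Y'_{j+1}$ is dominated by one of $Y''$, so $H^0(mH'')=H^0(mH)$ for all $m$. The $H''$-MMP gives $Y^\sharp_j$. ∎

### 5.4. Steps

We pass from level $0$ to level $l$ by steps of two kinds.

- A *simple step* is $Y'_j\to Y_{j+1}$. Its *exponent* is $r_j+1$.
- A *double step* is $Y^\sharp_j\to Y_{j+2}$. It is allowed if $j+2\le l$, $r_j=r_{j+1}=1$, and $L_j$ is not rational over $L_{j+1}$. Its *exponent* is $3$.

Fix such a sequence of steps, and let $e$ be the product of their exponents.

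Consider a step $Y\to Y_{j'}$ from level $j$. The generic orbit of $Y_{j'}$ is $\mathbb G_m/\boldsymbol\mu_{d_{j'}}$ over $L_{j'}$. Let $F$ be the fiber of $Y$ over its point $\tau_{j'}=1$. The group $\Gamma=\boldsymbol\mu_{d_{j'}}/\boldsymbol\mu_{d_j}$ acts faithfully on $F$. Over the generic orbit, for every multiple $M$ of $d$,
$$Y=(F\times\mathbb G_m)/\boldsymbol\mu_{d_{j'}},\qquad Y/\boldsymbol\mu_M=(F/\Gamma)\times(\mathbb G_m/\boldsymbol\mu_M). \tag{5.4.1}$$
In particular, $L_j=L_{j'}(F)^\Gamma$.

For a simple step, $F$ is an $\eta$-lc Fano variety. For a double step, $F$ is a surface of Fano type with an equivariant fibration in conics. This fibration has no invariant section, even after a purely transcendental extension of $L_{j'}$. Indeed, such a section would give, by specialization, a rational point on the conic with function field $L_j/L_{j+1}$.

**5.5. Proposition.** *Let $M$ be a multiple of $d$, and let $\theta$ be a $\boldsymbol\mu_M$-invariant klt form with $B_\theta\ge0$ on $V$. Let $u$ be a nontrivial integral valuation of $K_l^{\boldsymbol\mu_M}$. Assume that $a_\theta\ge\varepsilon/2$ on all nontrivial integral valuations of $K^{\boldsymbol\mu_M}$ lying over $\mathbb Q_{\ge0}u$. Then*
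$$\operatorname{lct}_\theta(u)\ge c\,d\,\varepsilon^e .$$
*The same holds for $V\times\mathbb P^1$ and the fields $K_j(s)$, with trivial action on $s$.*

*Proof.* Put $\theta_0=\theta$, and define invariant klt forms $\theta_j$ along the steps by Lemma 2.4. The boundary of $\theta_j$ is effective on $Y_j$. It is therefore effective on $Y_j'$ and $Y^\sharp_j$, since only divisors of log discrepancy at most $1$ are extracted.

Let $\delta_j$ be the infimum of $a_{\theta_j}$ over the nontrivial integral valuations of $K_j^{\boldsymbol\mu_M}$ lying over $\mathbb Q_{\ge0}u$. For a step from $j$ to $j'$ put $k=K_{j'}^{\boldsymbol\mu_M}$. By (5.4.1), $K_j^{\boldsymbol\mu_M}=k(F)^\Gamma$. The boundary of $\theta_j$ on $F_k$ is effective, because $F\times\mathbb G_m$ is étale over both $(F\times\mathbb G_m)/\boldsymbol\mu_{d_{j'}}$ and $F\times(\mathbb G_m/\boldsymbol\mu_M)$.

If $e_j$ is the exponent of the step, Corollary 3.4 or Proposition 4.1 gives
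$$\delta_{j'}\ge c\,(d_{j'}/d_j)\,\delta_j^{\,e_j}.$$
Hence $\operatorname{lct}_\theta(u)\ge a_{\theta_l}(u)\ge\delta_l\ge c\,d\,\varepsilon^e$. Adjoining $s$ changes nothing in this argument. ∎

**5.6. Corollary.** *We have $d\le C\varepsilon^{1-e}$. If $D\sim_{\mathbb Q}-K_V$ is effective and invariant, and $w$ is a valuation of $K$ that is trivial on $K_l$, then*
$$a_V(w)\ge c\,d\,\varepsilon^{e-1}\,w(D).$$

*Proof.* Let $N$ be sufficiently divisible. On $V\times\mathbb P^1$, let $\mathscr M$ be the linear system spanned by $\frac N2D+N\varepsilon\{s=\infty\}$ and $|\frac N2D|+N\varepsilon\{s=0\}$. Consider the pair
$$\Bigl(V\times\mathbb P^1,\ \tfrac1N\mathscr M+(1-\varepsilon)\{s=0\}\Bigr).$$
Its anti-log-canonical class $\frac12D+\{s=\infty\}$ is ample. Its log discrepancy at a valuation $w'$ with $w'(s)\ge0$ is
$$a(w')=a_V(w'|_K)+h_s(w')+\max\bigl(\varepsilon w'(s)-\tfrac12w'(D),\,0\bigr).$$
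So the pair is klt. Taking general members and averaging, we get a $\boldsymbol\mu_d$-invariant form $\theta$ with effective boundary and $a/2\le a_\theta\le a$.

We apply Proposition 5.5 with $M=d$ and $u=\operatorname{ord}_s$. A valuation $w'$ as in its hypothesis is trivial on $K_l$, so $w'|_K$ is not a positive multiple of $\xi^\pm$. If $w'|_K$ is nontrivial, then $a(w')\ge\varepsilon$ by (5.1.2). Otherwise $w'(s)\ge1$ or $h_s(w')\ge1$, and again $a(w')\ge\varepsilon$. Thus $a(w')\ge c\,d\,\varepsilon^e$ for every $w'$ over $u$.

The valuation $\operatorname{ord}_s$ of $K(s)$ has $a=\varepsilon$, which gives the first claim. For the second, assume $w(D)>0$ and take the monomial extension of $\frac{2\varepsilon}{w(D)}\,w$ with value $1$ on $s$. It has $a=2\varepsilon\,a_V(w)/w(D)$. ∎

## 6. Fano varieties of large index

**6.1. Proposition.** *For every sequence of steps as in 5.4, we have $q\le C\varepsilon^{1-er}$.*

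*Proof.* Let $Z$ be the generic fiber of $Y'_l\to Y_{l+1}$. It is an $\eta$-lc Fano variety of dimension $r$ with a nontrivial $\mathbb G_m$-action. Embed it by an eigenbasis $s_0,s_1,\dots$ of the sections of a bounded multiple of $-K_Z$.

Let $\mathbb T$ be the identity component of its diagonal stabilizer, and let $\rho\le r$ be the rank of $\mathbb T$. There are only finitely many possibilities for $\mathbb T$ as a subtorus of the diagonal torus. For each we fix an identification of the cocharacter lattice with $\mathbb Z^\rho$, and we use the maximum norm. Our $\mathbb G_m$ acts through $d\gamma$, where $\gamma\in\mathbb Z^\rho$ is primitive.

Each $y\in\mathbb Q^\rho$ defines a valuation $u_y$ of $K_l$, given by the lowest $y$-weight. We have $\xi^+|_{K_l}=u_{d\gamma}$. Choose a transcendence basis $x$ of $K_l/K_{l+1}$ among the $s_i/s_0$. Then $u_y$ is monomial in $x$, and $B_{\omega_x}\le\sum\operatorname{div}s_i$. Hence $a_Z(u_y)=u_y(B_{\omega_x})\le C|y|$.

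For any $M$ we can choose a general $\boldsymbol\mu_M$-invariant form $\theta$ with $B_\theta\ge0$ on $V$ and $a_\theta\ge a_V/2$. Pushing it down by Lemma 2.4 gives a form $\theta_l$ with effective boundary on $Z$. Therefore
$$\operatorname{lct}_\theta(u_y)\le2^l a_{\theta_l}(u_y)\le2^la_Z(u_y)\le C|y| . \tag{6.1.1}$$

*Step 1: $|\gamma|\le C\varepsilon^{-e(r-1)}$.* We may assume that $|\gamma|>1$, so that $\rho\ge2$, and that $|\gamma_1|=|\gamma|$. The vectors of $\mathbb Z^\rho+\mathbb Z\gamma/|\gamma|$ with first coordinate $0$ form a lattice of rank $\rho-1$ and covolume $1/|\gamma|$. By Minkowski's theorem it contains $y\ne0$ with $|y|\le|\gamma|^{-1/(\rho-1)}$.

Put $M=d|\gamma|$. Then $u_y$ is integral on $K_l^{\boldsymbol\mu_M}$. Since $y$ is not proportional to $\gamma$, no positive multiple of $\xi^\pm$ lies over $\mathbb Q_{\ge0}u_y$. By (5.1.2) and Proposition 5.5, $\operatorname{lct}_\theta(u_y)\ge c\varepsilon^e$. Together with (6.1.1) this gives the claim.

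*Step 2: $q\le C|\gamma|\varepsilon^{1-e}$.* By (6.1.1) there is a valuation $w_1$ of $K$ over $u_{d\gamma}$ with $a_V(w_1)\le C_1d|\gamma|$. If $q\le2C_1d|\gamma|$, the claim follows from the first part of Corollary 5.6. Otherwise (5.1.1) gives $\lambda(w_1)\le1/2$.

Let $w$ be the valuation that is monomial in $\tau$, agrees with $w_1$ on $\mathbb C(X)$, and has $w(\tau)=w_1(\tau)-1$. It is trivial on $L_l$. Since $\tau_l\in\mathbb C(X)\tau^d$, it is monomial in $\tau_l$, and $w(\tau_l)=w_1(\tau_l)-d=0$. So $w$ is trivial on $K_l$.

We have $w(E)\ge1/2$, and $a_V(w)\le C_1d|\gamma|+1$ by (5.1.1). Corollary 5.6 with $D=(q+1)E$ gives
$$C_1d|\gamma|+1\ge c\,d\,\varepsilon^{e-1}q,$$
which proves the claim. The two steps together prove the proposition. ∎

*Proof of Theorem 1.2.* (1) Let $X$ be nonrational. By Proposition 6.1, it is enough to find steps with $er\le3\cdot2^{n-2}$. Using only simple steps, we have
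$$er=(r_0+1)\cdots(r_{l-1}+1)\bigl((r-1)+1\bigr).$$
Note that $m+1\le2^m$ for integers $m\ge0$, and $m+1\le\frac34\,2^m$ for $m\ge2$. By (5.2.1) we are done unless $b=0$, $r\le2$, and $r_j=1$ for all $j<l$.

In that case $er=2^n$ and $l\ge n-1$. For $j<l$, the field $L_j$ is the function field of a conic over $L_{j+1}$. The field $L_{n-2}$ is the function field of a surface dominated by $X$. This surface is rationally connected, hence rational. As $L_0$ is not rational, there is $j\le n-3$ such that $L_j$ is not rational over $L_{j+1}$. Since $j+2\le l$, we can replace two simple steps by a double step. This gives $er=3\cdot2^{n-2}$.

(2) Use only simple steps. If just one summand in (5.2.1) is nonzero, then $er\le n+1$, and so $q\le C\varepsilon^{-n}$. Otherwise, the first proper inclusion in $L_0\supset\dots\supset L_l\supseteq K_{l+1}$ defines a rational fibration of $X$ with base and fibers of positive dimension. Its general fibers are dominated by Fano varieties. A relative MMP gives the required Mori fiber space.

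(3) Construct the tower of 5.2 from $Y_0=X$, with no group action. Let $Y_l$ be the final point, and put $L_j=K_j$ and $d=1$. In 5.4, take $F$ to be the generic fiber of the step and $\Gamma$ to be trivial. The proofs of 5.5 and 5.6 then apply to $X$, with the $\varepsilon$-lc condition in place of (5.1.2). They give $\alpha(X)\ge c\varepsilon^{e-1}$. If $X$ is not rational, the argument of (1) provides steps with $e\le3\cdot2^{n-2}$. ∎

## 7. Examples

**7.1. Large indices.** This is a variant of the constructions in [A3] and [W]. For $n,m\ge2$, put $u_1=m$, $u_{i+1}=u_i(u_i+1)$ and $u=u_n$. Then $\sum_{i<n}\frac1{u_i+1}=\frac1m-\frac1u$. The well-formed space
$$W_n=\mathbb P\Bigl(1,\ u-1,\ \frac{u^2}{u_1+1},\ \dots,\ \frac{u^2}{u_{n-1}+1}\Bigr)$$
has index $u^2/m\ge m^{2^n-1}$. We check that it is $\frac1m$-lc.

Denote the weights by $w_i$. A nontrivial integral toric valuation is represented by $x\in\mathbb Z^{n+1}$ with $t=\min x_i/w_i\in[0,1)$. Its log discrepancy is $I-\sigma/m>0$, where $I=\sum x_i$ and $\sigma=tu^2$. If $\sigma$ is an integer, this is at least $1/m$.

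Otherwise $t=k/(u-1)$ with $0<k<u-1$, and $\lceil\sigma\rceil=k(u+1)+1<(k+1)u$. Then
$$I\ge1+k+\lceil\sigma\rceil\Bigl(\frac1m-\frac1u\Bigr)>\frac{\lceil\sigma\rceil}m,$$
and again $I-\sigma/m\ge1/m$.

**7.2. Nonrational threefolds of arbitrarily large index.** For odd $m$, consider the quasi-smooth hypersurface
$$x_4^2+x_3^2x_1+x_0^{2mN}+x_1^{mN}+x_2^{2N}=0\quad\text{in }\ \mathbb P(1,2,m,mN-1,mN).$$
It has $-K=\mathscr O(m+2)$. It is birational to a standard conic bundle over the minimal resolution $S$ of $\mathbb P(1,2,m)$. The discriminant $\Delta$ contains the curve $x_0^{2mN}+x_1^{mN}+x_2^{2N}=0$. For $N\gg0$ we have $|4K_S+\Delta|\ne\varnothing$, so the hypersurface is not rational [S].

**7.3. Growth of the exponent.** Let $n\ge6$, and let $Z$ be a very general quartic threefold. It is not stably rational [CP]. The join of $W_{n-4}$ and $Z$ is birational to $Z\times\mathbb P^{n-3}$, so it is not rational.

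Let $q$ be the index of $W_{n-4}$. The join has $-K=\mathscr O(q+1)$. As in 5.1, its log discrepancy function is $a_{W_{n-4}\times Z}(v)+h_\tau+q\lambda_++\lambda_-$, where $\lambda$ is defined by the difference of the two hyperplane classes. So it is $\frac1m$-lc. Thus the exponent in Theorem 1.2(1) cannot be taken smaller than $2^{n-4}-1$.
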